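\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\def\mZ{\mathbb{Z}}\def\mR{\mathbb{R}}
\def\bF{\mathbf{F}}\def\bA{\mathbf{A}}\def\bE{\mathbf{E}}\def\bP{\mathbf{P}}
\def\bx{\mathbf{x}}\def\by{\mathbf{y}}\def\bv{\mathbf{v}}\def\bX{\mathbf{X}}
\def\cF{\mathcal{F}}\def\cE{\mathcal{E}}\def\cL{\mathcal{L}}\def\cI{\mathcal{I}}
\def\rT{\mathrm{T}}\def\rd{\mathrm{d}}\def\re{\mathrm{e}}
\def\eps{\varepsilon}\def\wt{\widetilde}\def\negl{\mathrm{negl}}

\begin{document}
\title{\bf Quantized linear systems on integer lattices:\\ joint fluctuations and merging of trajectories}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
When a rotation is iterated in fixed-point arithmetic, each computed trajectory drifts away from the exact one, and different trajectories merge. For a quantized linear system $T=R\circ L$ on $\mZ^n$, with $n$ even and $L$ similar to a rotation, Vladimirov proved a functional central limit theorem for the drift of one trajectory. We extend it, for almost every $L$, to any finite number of trajectories. Although their rounding errors are deterministic functions of each other, the trajectories which do not merge give rise to independent Wiener processes. We then find the rate of merging. For the rounded-off planar rotation by any angle outside a set of Hausdorff dimension zero, the frequency of $T^N(\mZ^2)$ is asymptotic to $6\ln N/(\pi N)$, and the rescaled number of preimages of a reachable point is asymptotically exponential. For almost every rotation in an even dimension $n\ge4$, this frequency has exact order $1/N$.
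\end{abstract}

\tableofcontents

\section{Introduction}

A linear recursion carried out in fixed-point arithmetic is modelled by a map $T=R\circ L$ of $\mZ^n$, where $L$ is the matrix of the recursion and the quantizer $R$ performs the rounding. In \cite{V}, such maps are studied by means of the frequency $\bF$, the limit proportion of a set in large boxes. For an iteratively nonresonant matrix $L$, the rounding errors along a trajectory are independent and uniformly distributed with respect to $\bF$ \cite[Theorem 9]{V}. If $L$ is also similar to an orthogonal matrix with simple spectrum, the accumulated error satisfies a functional central limit theorem \cite[Theorem 16]{V}. Nonlinear systems are treated in \cite{DV1,DV2}, and a central limit theorem for some planar maps with rational coefficients is given in \cite{VV}.

These limit theorems follow one trajectory at a time. The errors along the trajectory of $x+v$ are deterministic functions of those along the trajectory of $x$, and their joint behaviour over long times is a separate problem. It governs the loss of information, which is measured by
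$$
\rho_N:=\bF(T^N(\mZ^n)),\qquad \nu_N(y):=\#T^{-N}(y).
$$
A recursion for $\rho_N$ is given in \cite[Theorem 15]{V} and is evaluated there for planar rotations and $N=1$. Guih\'eneuf proved that $\rho_N\to0$, first for generic sequences of isometries \cite{G1} and then also for the iterates of one generic orthogonal matrix, or one generic matrix of determinant one \cite{G2}. We know of no earlier rate of decay. The present paper supplies both the joint limit theorem and the rate, as follows.

Section~\ref{S2} introduces \emph{Diophantine} matrices, which satisfy a quantitative nonresonance condition and form a set of full measure. In the plane, the exceptional angles have Hausdorff dimension zero. That section also describes the Markov chain formed by the difference of two trajectories.

Section~\ref{S3} shows that the errors along two distinct trajectories are uncorrelated on time average (Theorem~\ref{decor}). The difficulty is that the difference chain is not uniformly random: it is almost deterministic for arbitrarily long times from suitable starting points. We bound these times, deduce that the chain avoids sparse sets, and use a dual Markov chain to confine the correlations to such a set.

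Section~\ref{S4} proves the joint functional central limit theorem (Theorem~\ref{joint}). Consider finitely many trajectories whose initial distances grow at most polynomially in the number $N$ of steps. Their rescaled deviations are asymptotically independent Wiener processes, one for each group of merged trajectories. The case of one trajectory is the conclusion of \cite[Theorem 16]{V}.

Section~\ref{S5} is concerned with rounding to the nearest lattice point. For Diophantine rotations in even dimensions $n\ge4$, we prove that $c/N\le\rho_N\le C/N$ (Theorem~\ref{order}). In the plane, Theorem~\ref{plane} gives
\begin{equation}\label{headline}
\rho_N\sim\frac6\pi\,\frac{\ln N}{N},\qquad
\frac{\bF\{\rho_N\nu_N>u\}}{\rho_N}\to\re^{-u}\quad(u\ge0),
\end{equation}
with a constant which does not depend on the angle. These are the laws found by Sawyer \cite{S} and by Bramson and Griffeath \cite{BG} for coalescing random walks which move \emph{independently} until they meet. We follow their plan, with Theorem~\ref{decor} in place of independence.

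Two questions are left open: whether (\ref{headline}) also holds for the nonresonant angles which are not Diophantine, and whether $N\rho_N$ converges when $n\ge4$.

\section{Relative motion of trajectories}\label{S2}

\subsection{Regular quantizers and Diophantine matrices}

Throughout, $n$ is even and $L=UJU^{-1}$, where $U$ is a nonsingular real matrix and $J$ is block diagonal, its blocks being the planar rotations by angles $\theta=(\theta_1,\ldots,\theta_{n/2})$. A quantizer is a map $R:\mR^n\to\mZ^n$ such that $R(u+z)=R(u)+z$ for $z\in\mZ^n$ and the set $V:=R^{-1}(0)$ is bounded and Jordan measurable. The periodic map $g(u):=u-R(u)$ identifies $\mR^n/\mZ^n$ with $V$. Positive constants $c,C$ may depend on $L$, $R$ and fixed parameters.

Let $\mu$ and $\Psi$ be the mean and covariance matrix of the uniform distribution on $V$. The operator $M\mapsto L^{-1}M(L^{-1})^\rT$ is diagonalizable, with eigenvalues of modulus one. Hence,
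\begin{equation}\label{Phi}
\sum_{k=1}^NL^{-k}\Psi(L^{-k})^\rT=N\Phi+O(1),
\end{equation}
where $\Phi=L\Phi L^\rT$ is positive definite. The matrix $L$ is orthogonal for the norm $|y|_*:=|(12\Phi)^{-1/2}y|$. The roundoff quantizer has $V=[-1/2,1/2)^n$. For this quantizer and an orthogonal $L$, we have $\Phi=I_n/12$ and $|\cdot|_*=|\cdot|$.

\begin{definition}
A quantizer is called regular if $\mathrm{mes}(V\triangle(V+y))\le C|y|$ for all $y$. This holds whenever $V$ is a finite union of convex sets.
\end{definition}

\begin{definition}
The matrix $L$ is called Diophantine if there is $A_0$ such that, for every integer $H\ge2$:
\begin{itemize}
\item[\bf(D1)] the vectors $q\theta$, with integers $1\le q\le H^{A_0}$, form a $1/H$-net modulo $2\pi$;
\item[\bf(D2)] $\big|\sum_{j=1}^s(L^\rT)^{k_j}m_j\big|\ge H^{-A_0s^2}$ for all $s\ge1$, integers $0\le k_1<\ldots<k_s\le H$ and nonzero $m_j\in\mZ^n$ with $|m_j|\le H$;
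\item[\bf(D3)] $m^\rT Lz\notin\mZ$ for all nonzero $m,z\in\mZ^n$.
\end{itemize}
\end{definition}
Iterative nonresonance in \cite{V} means that the sums in (D2) never vanish.

\begin{lemma}\label{generic}
\begin{itemize}
\item[\bf(a)] Suppose that, for each nonzero $m\in\mZ^n$, neither $U^\rT m$ nor $U^{-1}m$ has its first two entries both zero. Then $L$ is Diophantine for almost every $\theta$. In particular, almost every $L\in SO(n)$ is Diophantine.
\item[\bf(b)] If $n=2$, then for every $U$ the exceptional angles form a set of Hausdorff dimension zero.
\end{itemize}
\end{lemma}

\begin{proof}
For almost every $\theta$, the distance from $a^\rT\theta$ to $2\pi\mZ$ is at least $c|a|^{-n}$ for all nonzero integer vectors $a$. The Erd\H{o}s--Tur\'an--Koksma inequality \cite{KN} then gives (D1). For $n=2$, it does so unless $\theta/\pi$ is rational or a Liouville number. Condition (D3) fails for only countably many $\theta_1$ when the other angles are fixed, since $m^\rT Lz$ is a nonconstant trigonometric polynomial in $\theta_1$.

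For (D2), we use Nazarov's inequality \cite{N}: if $Q(t)=\sum_{j=1}^sc_j\re^{ik_jt}$ with distinct integers $k_j$, and $B\subset[0,2\pi]$ is measurable, then $\sum|c_j|\le(C/\mathrm{mes}\,B)^{s-1}\sup_B|Q|$ with an absolute constant $C$. Multiply the sum in (D2) by $U^\rT$ and identify each pair of coordinates with a complex number. One of these numbers is such a polynomial in the corresponding angle, with $|c_1|\ge c$. Thus, for $s\ge2$, a given sum violates (D2) on a set of measure at most $CH^{-A_0s}$; the case $s=1$ is trivial. There are at most $H^{Cs}$ sums for given $s,H$, and $\sum_{s,H\ge2}H^{(C-A_0)s}\to0$ as $A_0\to\infty$. The statement about $SO(n)$ follows from Weyl's integration formula.

If $n=2$, each sublevel set of $|Q|$ consists of at most $2H$ arcs. For every $\alpha>0$, we have $\sum_{s,H\ge2}H^{Cs+1-\alpha A_0s}\to0$ as $A_0\to\infty$. This proves (b), because the Liouville numbers also have dimension zero.
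\end{proof}

From now on, $R$ is regular and $L$ is Diophantine.

\subsection{The difference chain}

The average $\bA(f)$ of a bounded function on $\mZ^n$ is the limit of its means over arbitrarily placed boxes whose sides tend to infinity. The frequency $\bF(S)$ is the average of the indicator $\cI_S$, and $\bF^*(S)$ is the corresponding upper limit. The quantization errors are $E_k(x):=g(LT^{k-1}(x))$. We use two facts from \cite[Theorems 6, 7 and 9]{V}.
\begin{itemize}
\item[\bf(F1)] The average of a bounded, almost everywhere continuous function of $E_1,\ldots,E_N$ equals its expectation for independent $E_k$, uniformly distributed on $V$.
\item[\bf(F2)] Boolean combinations of finitely many translates of $T^a(\mZ^n)$ have frequencies. They are independent, with respect to $\bF$, of the events $\{(E_1,\ldots,E_N)\in B\}$ with $B$ Jordan measurable.
\end{itemize}

By (F1), we may regard the $E_k$ as ordinary independent random vectors, with probability $\bP$, expectation $\bE$ and filtration $\cF_k$. The difference $Z_k(v):=T^k(x+v)-T^k(x)$ and the error $E_k^v:=E_k(x+v)$ satisfy
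$$
Z_k(v)=R(LZ_{k-1}(v)+E_k),\qquad E_k^v=g(LZ_{k-1}(v)+E_k),\qquad Z_0(v)=v.
$$
Thus $Z_k$ is a Markov chain, absorbed at $0$, which we call the \emph{difference chain}. Its transition operator $P$ appears, for the roundoff quantizer, in \cite{G1}. A subscript in $\bP_v$, $\bE_v$ indicates its starting point, and
$$
p_N(v):=\bP_v(Z_N=0)=\bF\{x:\ T^N(x+v)=T^N(x)\}.
$$

Each $E_k^v$ is uniform on $V$ and independent of $\cF_{k-1}$. Moreover, $Z_k(w)-Z_k(v)$ obeys the same recursion with $E_k^v$ in place of $E_k$. The joint law of several trajectories therefore depends only on their initial differences. Put
$$
X_k(v):=v-\sum_{j=1}^kL^{-j}(E_j^v-\mu),\qquad Y_k:=L^{-k}Z_k(v)=X_k(v)-X_k(0).
$$
These are martingales with bounded increments, so Azuma's inequality gives
\begin{equation}\label{azuma}
\bP\Big(\max_{k\le N}|X_k(v)-v|\ge r\Big)\le C\re^{-cr^2/N}.
\end{equation}
Finally, let $\eta_N:=\nu_N\circ T^N=\#\{v:Z_N(v)=0\}$.

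\begin{lemma}\label{transport}
For $u\ge0$, we have $\bF\{\nu_N>u\}=\bE(\eta_N^{-1};\,\eta_N>u)$. Also, $\bF^*(T^N(S))\le\bF(S)$ whenever $S$ has a frequency.
\end{lemma}

\begin{proof}
The map $T^N-L^N$ is bounded and $\det L=1$. Hence the preimage of a large box is, up to a boundary layer, a parallelepiped of the same volume. Tiling it by large cubes of fixed size shows that $y\mapsto\sum_{x\in T^{-N}(y)}f(x)$ has the same average as $f$. Take $f=\eta_N^{-1}\cI_{\{\eta_N>u\}}$ and $f=\cI_S$.
\end{proof}

\section{Decorrelation of errors along different trajectories}\label{S3}

\subsection{Spreading of the difference chain}

\begin{lemma}\label{spread}
There is $C$ such that, for large $M$ and $K=\lceil(\ln M)^C\rceil$,
$$
\bE_v|e^\rT(Y_K-v)|\ge|e|/K\qquad\text{for all }0<|v|\le M,\ e\in\mR^n.
$$
\end{lemma}

\begin{proof}
{\bf Step 1.} Let $d:=\lceil\ln M\rceil$ and $D:=d^3$. We use the pigeonhole argument of Bloch and P\'olya \cite{BP}. For subsets $B$ of $\{0,\ldots,D-1\}$, the vector $(\sum_{j\in B}j^s)_{0\le s<d}$ takes at most $(D^d+1)^d<2^D$ values. Subtracting two subsets with the same vector gives a nonzero polynomial $F(z)=\sum_{j<D}b_jz^j$, with $b_j\in\{0,\pm1\}$, such that $|F(\re^{it})|\le D/d!$ for $|t|\le1/D$.

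Let $2c_0$ be the least $*$-norm of a nonzero integer vector, and $\delta:=c_0/|v|_*$. Then $D/d!<\delta\le1/2$, whereas $\max_t|F(\re^{it})|\ge1$. So there is a least $t_0\in(1/D,\pi]$ with $|F(\re^{it_0})|=\delta$. Now $|F(\re^{it})|^2$ is a polynomial in $\cos t$ of degree less than $D$. By A.~A.~Markov's inequality, its derivative on $[\cos t_0,1]$ is at most $2D^2\delta^2/(1-\cos t_0)$ in modulus. Hence $\delta/2\le|F|\le\delta$ on an arc of length $cD^{-4}$.

By (D1), this arc contains all the points $\re^{iq\theta_j}$ for some $q\le D^C$. Then $c_0/2\le|F(L^q)v|_*\le c_0$, so $F(L^q)v$ is at $*$-distance at least $c_0/2$ from $\mZ^n$.

{\bf Step 2.} Put $v_0:=v$. Let $v_k$ be a most likely successor of $v_{k-1}$, and let $1-\alpha_k$ be the probability of this transition. The successors have mean $Lv_{k-1}$ and lie within a bounded distance of it, so $|v_k-Lv_{k-1}|\le C\alpha_k$. The integer vector $\sum_jb_jv_{qj}$ is therefore within $CD\sum_{k\le qD}\alpha_k$ of $F(L^q)v$. Step 1 gives $\sum_{k\le qD}\alpha_k\ge c_1/D$, where we take $c_1\le1/2$.

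Let $k\le qD$ be the first index with $\alpha_k\ge\alpha:=c_1/(qD^2)$. The chain follows $v_0,\ldots,v_{k-1}$ with probability at least $1/2$. Hence $Z_k$ takes two values $w\ne w'$, with $|w-w'|\le C$, each with probability at least $c\alpha$.

{\bf Step 3.} The function $\psi_e(y):=\int_V|e^\rT(g(u+y)-g(u))|\rd u$ is even and subadditive in $y$. Suppose $\psi_e(Lz)=0$ for nonzero $e$ and nonzero $z\in\mZ^n$. Then the successors of $z$ lie in a hyperplane. Their affine hull is a proper rational affine subspace containing their mean $Lz$, contrary to (D3). Since $w-w'$ ranges over a finite set, we obtain
$$
\psi_e(Lw)+\psi_e(Lw')\ge\psi_e(L(w-w'))\ge c|e|.
$$
With $e':=(L^{-k-1})^\rT e$, it follows that $\bE_v|e^\rT(Y_{k+1}-Y_k)|=\bE_v\psi_{e'}(LZ_k)\ge c\alpha|e|$. As $\bE_v|e^\rT(Y_j-v)|$ is nondecreasing in $j$, it is at least $c\alpha|e|/2$ for all $j>k$.
\end{proof}

\subsection{Time spent in sparse sets}

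The next lemma is a discrete form of Krylov's estimate \cite{K}. Its proof is the contact set argument used for balanced random walks in \cite{BD,DGR}. Let
$$
\mathfrak m_N(f):=\sup_{y\in\mR^n}N^{-n/2}\sum_{w\in\mZ^n,\ |w-y|\le\sqrt N}|f(w)|^2.
$$

\begin{lemma}\label{occup}
Fix $A\ge1$. For large $N$, all $|v|\le N^A$ and all $f:\mZ^n\to[0,1]$ with $f(0)=0$,
$$
\frac1N\sum_{k<N}\bE_vf(Z_k)\le(\ln N)^C\,\mathfrak m_N(f)^{1/(n+1)}+\frac1N.
$$
\end{lemma}

\begin{proof}
Take $K$ from Lemma~\ref{spread} for $M=N^{A+2}$. Put $I:=\lceil N/K\rceil$ and $r:=\sqrt N\ln N$. By the Markov property at times $0,\ldots,K-1$, it suffices to bound $(K/N)\sum_{j<I}\bE_vf(Z_{jK})$ for $|v|\le N^{A+1}$.

For $y\in L^{-jK}\mZ^n$, let $y'$ have the law of $Y_{(j+1)K}$ given $Y_{jK}=y$. Set $w_j(y):=0$ if $j=I$ or $|y-v|>r$, and otherwise $w_j(y):=f(L^{jK}y)+\bE w_{j+1}(y')$. By (\ref{azuma}), the quantity to be bounded is at most $(K/N)w_0(v)+1/N$. For $a\in\mR^n$, define
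$$
h_j(a):=\max\Big(2r|a|,\ \max_{|y-v|\le2r}\big(w_j(y)-a^\rT(y-v)\big)\Big).
$$
Then $h_I(a)=2r|a|$ and $h_0(a)\ge w_0(v)$.

If $h_j(a)>h_{j+1}(a)$, the maximum is attained at a point $y$ with $|y-v|\le r$. The random variable
$$
D_a:=w_j(y)-w_{j+1}(y')+a^\rT(y'-y)\ge h_j(a)-h_{j+1}(a)>0
$$
has mean $f(L^{jK}y)$. Hence $h_j(a)-h_{j+1}(a)\le f(L^{jK}y)$, and $y\ne0$. If $a'$ is another such vector with the same $y$, then
$$
\bE|(a-a')^\rT(y'-y)|\le\bE D_a+\bE D_{a'}=2f(L^{jK}y).
$$
Lemma~\ref{spread} gives $|a-a'|\le CKf(L^{jK}y)$. Integrating over $a$ and summing over $j$, we obtain
\begin{align*}
c\,\frac{w_0(v)^{n+1}}{r^n}&\le\sum_{j<I}\int(h_j-h_{j+1})_+\rd a
\le CK^n\sum_{j<I}\sum_{|y-v|\le r}f(L^{jK}y)^{n+1}\\
&\le CK^nIr^n\mathfrak m_N(f).
\end{align*}
Thus $w_0(v)\le N(\ln N)^C\mathfrak m_N(f)^{1/(n+1)}$, as required.
\end{proof}

In particular, let $r_N:=\sqrt N\exp(-\sqrt{\ln N})$ and $N':=\lfloor N/\ln N\rfloor$. Then, uniformly in $|v|\le N^A$,
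\begin{equation}\label{near}
\frac1{N'}\sum_{k<N'}\bP_v(0<|Z_k|\le r_N)\to0.
\end{equation}

\subsection{The dual chain and the decorrelation estimate}

The conditional covariance of $E_k^v$ and $E_k$, given $\cF_{k-1}$, is $\Gamma(LZ_{k-1})$, where
$$
\Gamma(y):=\int_V(g(u+y)-\mu)(g(u)-\mu)^\rT\rd u.
$$

\begin{theorem}\label{decor}
Fix $A\ge1$ and put $\eps_N:=\exp(-(\ln N)^{1/7})$. Then, uniformly in $|v|\le N^A$,
$$
\sum_{k=1}^NL^{-k}\,\bE_v\big(\Gamma(LZ_{k-1});\,Z_{k-1}\ne0\big)(L^{-k})^\rT=O(N\eps_N).
$$
\end{theorem}

\begin{proof}
{\bf Step 1.} Write $\chi_\omega(y):=\exp(2\pi i\omega^\rT y)$ and $\beta(\zeta):=|\int_V\chi_\zeta(u)\rd u|^2$. Since $\beta$ is the characteristic function of a symmetric, bounded, absolutely continuous law,
\begin{equation}\label{beta}
1-C|\zeta|^2\le\beta(\zeta)\le\exp(-c\min(1,|\zeta|^2)).
\end{equation}
The periodic function $\chi_{-\omega}\circ g$ has Fourier coefficients with squared moduli $\beta(\omega+m)$, $m\in\mZ^n$. As $Z_1=Lv+g(E_1)-g(E_1+Lv)$, Parseval's identity yields
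\begin{equation}\label{dual}
P\chi_\omega=\sum_{\zeta\in\omega+\mZ^n}\beta(\zeta)\chi_{L^\rT\zeta},\qquad
\sum_{\zeta\in\omega+\mZ^n}\beta(\zeta)=1.
\end{equation}
Likewise, $\Gamma=\sum_{m\ne0}\hat g(m)\hat g(m)^*\chi_m$.

By regularity, a shift by a small $y$ changes $g$, and also $\chi_{-\omega}\circ g$ for bounded $\omega$, by at most $C|y|$ in squared $L^2$-norm. Apply Parseval's identity and average over $y\in[-1/H,1/H]^n$. This gives, for all $H\ge1$ and all $\omega$,
\begin{equation}\label{tails}
\sum_{|m|>H}|\hat g(m)|^2\le\frac CH,\qquad
\sum_{\zeta\in\omega+\mZ^n,\ |\zeta|>H}\beta(\zeta)\le\frac CH.
\end{equation}

Put $t:=(\ln N)^{1/6}$ and $u_k(\omega):=\bE_v(\chi_\omega(Z_k);Z_k\ne0)$. Truncate the series for $\Gamma$ and diagonalize the operator used in (\ref{Phi}). It then suffices to prove that
\begin{equation}\label{goal}
\Big|\sum_{k<N}z^ku_k(L^\rT m_0)\Big|\le CN\re^{-ct}
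\end{equation}
for all complex $|z|=1$ and integer vectors $0<|m_0|\le\re^t$.

{\bf Step 2.} The identities (\ref{dual}) define a dual Markov chain, similar to those used in wavelet theory \cite{CR}. It starts at $\zeta_0=m_0$ and moves to $\zeta_j=L^\rT\zeta_{j-1}+m_j$, with $m_j\in\mZ^n$, with probability $\beta(\zeta_j)$. Let $\sigma$ be the first $k$ for which the probability $\prod_{j=1}^k\beta(\zeta_j)$ of the path is less than $\re^{-t}$.

Consider a path of probability at least $\re^{-t}$, and call $j\ge1$ a jump if $m_j\ne0$. At a jump, $\max(|\zeta_{j-1}|,|\zeta_j|)\ge c$. Hence there are at most $Ct$ jumps by (\ref{beta}), and $|m_j|\le C\re^t$ by (\ref{tails}). Along a run without jumps, $|\zeta_j|$ stays comparable with its initial value $a$. The length of the run is therefore at most $Ct/\min(1,a^2)$. If the run is ended by a jump $j$, then
$$
\re^{-t}\le\beta(\zeta_j)\le1-\beta(L^\rT\zeta_{j-1})\le Ca^2.
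$$
Thus the last jump occurs before time $\re^{2t}$. By (D2), the final run has $a\ge\exp(-Ct^3)$. Consequently $\sigma\le S:=\lceil\exp(Ct^3)\rceil$.

{\bf Step 3.} Let $\bE'$ denote expectation for the dual chain, and put
$$
G(w):=\bE'\big(z^\sigma\chi_{L^\rT\zeta_\sigma}(w);\ |\zeta_\sigma|\le S\re^t\big).
$$
The omitted event has probability at most $C\re^{-t}$ by (\ref{tails}). The function $G$ is a sum over stopped paths, each of probability less than $\re^{-t}$. The squared moduli of its coefficients therefore add up to at most $\re^{-t}$.

The formal polynomial $L^\rT\zeta_\sigma=\sum_{j=0}^\sigma(L^\rT)^{\sigma+1-j}m_j$ has no constant term, and it determines the path because $m_0\ne0$. Apply (D2), with $s\le Ct$ and $H\le\exp(Ct^3)$, to the difference of two such polynomials minus the nearest integer vector. It shows that the vectors $L^\rT\zeta_\sigma$ are separated modulo $\mZ^n$ by $\exp(-Ct^5)\ge N^{-1/2}$.

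Take a Schwartz function $\phi\ge0$ which is at least $1$ on the unit ball and whose Fourier transform is supported inside that ball. By Poisson summation, the cross terms in $\sum_w\phi((w-y)/\sqrt N)|G(w)|^2$ vanish. Hence $\mathfrak m_N(G)\le C\re^{-t}$.

{\bf Step 4.} By (\ref{dual}) and optional stopping, $P^k\chi_{L^\rT m_0}=\bE'P^{k-\sigma}\chi_{L^\rT\zeta_\sigma}$ for $k\ge S$. Since $u_k(\omega)=P^k\chi_\omega(v)-p_k(v)$ and $p_k(v)$ is nondecreasing,
$$
|u_k(L^\rT m_0)-\bE'u_{k-\sigma}(L^\rT\zeta_\sigma)|\le p_k(v)-p_{k-S}(v).
$$
The right-hand sides add up to at most $S$. Shifting the index of summation gives
$$
\sum_{k<N}z^ku_k(L^\rT m_0)=\sum_{k<N}z^k\bE_v(G(Z_k);Z_k\ne0)+O(S+N\re^{-t}).
$$
Lemma~\ref{occup}, applied to $|G|$ with its value at $0$ replaced by $0$, now proves (\ref{goal}).
\end{proof}

\subsection{An upper bound for the merging probability}

We observe $Y$ along a \emph{skeleton}. If its position at a skeleton time $u$ is $y$, the next skeleton time is $u+K$, where $K:=\lfloor|y|_*^{1/4}\rfloor$. The skeleton is stopped at the time $\tau_0$ when it enters the ball $|y|_*\le r_0$, with $r_0$ a large constant. The origin cannot be reached before $\tau_0$.

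By (\ref{Phi}) and Theorem~\ref{decor}, a skeleton increment $y'-y=O(K)$ has mean zero and covariance $2K\Phi+O(K\eps_K)$. Let $F(u,y)$ be smooth, with $|\partial_u^a\nabla^bF|\le B|y|^{-2a-b}$ for $2\le2a+b\le4$ over the range of the increment. Taylor's formula gives
\begin{equation}\label{drift}
\bE F(u+K,y')-F(u,y)=K\big(\partial_uF+\cL F+O(B\eps_K|y|^{-2})\big),
\end{equation}
where $\cL:=\mathrm{Tr}(\Phi\nabla^2)$. For a function $\varphi$ of $\lambda:=\ln|y|_*$, we have $\cL\varphi=(\varphi''+(n-2)\varphi')/(12|y|_*^2)$. Also, $\eps_K$ decays faster than any power of $\lambda$. Hence, for large $r_0$, the function $\lambda+1/\lambda$ is a submartingale along the skeleton, with drift at least $cK|y|^{-2}\lambda^{-3}$. If $n=2$, then $\lambda-1/\lambda$ is a supermartingale.

\begin{lemma}\label{upper}
Uniformly in $v\ne0$, we have $p_N(v)\le(1-2\ln|v|/\ln N)_++o(1)$.
\end{lemma}

\begin{proof}
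Let $r:=\sqrt N\ln N$. For $r_0<|v|_*<r$, optional stopping of $\lambda+1/\lambda$ shows that the skeleton reaches $|y|_*\ge r$ before $\tau_0$ with probability at least $(\ln|v|-C)/\ln r$. From any such point, the probability of reaching $0$ within $N$ steps is $o(1)$ by (\ref{azuma}). For $|v|_*\le r_0$ there is nothing to prove.
\end{proof}

\section{A functional central limit theorem for several trajectories}\label{S4}

Let $T_*(x):=Lx-\mu$ be the supporting system of \cite{V}. The deviation from it is
$$
\xi_k(x):=x-T_*^{-k}(T^k(x))=\sum_{j=1}^kL^{-j}(E_j(x)-\mu).
$$
Let $\wt W_N(x)\in C([0,1],\mR^n)$ be the polygonal path whose value at time $k/N$ is $(N\Phi)^{-1/2}\xi_k(x)$. For a partition $\varpi$ of $\{1,\ldots,l\}$, let $W^\varpi$ consist of $l$ standard Wiener processes in $\mR^n$ which coincide within each block and are independent between blocks.

\begin{theorem}\label{joint}
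Suppose $R$ is regular and $L$ is Diophantine. Fix $l$ and $A\ge1$, and let $v_1,\ldots,v_l\in\mZ^n$ depend on $N$, with $|v_a|\le N^A$. Let $\varpi_N(x)$ be the partition of the indices according to the values of $T^N(x+v_a)$. Then:
\begin{itemize}
\item[\bf(a)] for every partition $\varpi$ and bounded Lipschitz function $h$ of $l$ paths,
$$
\bA\Big(h\big(\wt W_N(\cdot+v_1),\ldots,\wt W_N(\cdot+v_l)\big)\cI_{\{\varpi_N=\varpi\}}\Big)
-\bF\{\varpi_N=\varpi\}\,\bE h(W^\varpi)\to0;
$$
\item[\bf(b)] if $\min_{a\ne b}|v_a-v_b|\ge N^{1/2-o(1)}$, the $l$ paths converge jointly in distribution to independent standard Wiener processes.
\end{itemize}
\end{theorem}

\begin{proof}
By (\ref{near}), there is a deterministic time $N_1<N/\ln N$ at which, with probability $1-o(1)$, any two of the trajectories either coincide or are more than $r_N$ apart. The increments up to time $N_1$ change the rescaled paths by $o(1)$ in probability, by (\ref{azuma}), and we discard them.

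Condition on $\cF_{N_1}$, taking an arbitrary sequence of such configurations, and keep one trajectory from each group of coinciding ones. By Lemma~\ref{upper}, no further merging occurs by time $N$, with probability $1-o(1)$. It remains to show that the retained paths converge to independent Wiener processes.

They are martingales with increments $O(N^{-1/2})$. By the martingale invariance principle \cite[Theorem 7.1.4]{EK}, it suffices that their joint predictable covariation at each time $t$ converge in probability to $t$ times the identity. For the diagonal blocks, this is (\ref{Phi}). An off-diagonal block is, up to constant matrix factors,
$$
\frac1N\sum_{N_1<k\le Nt}L^{-k}\Gamma(LZ_{k-1})(L^{-k})^\rT,
$$
where $Z$ is the difference chain of the pair. We may insert the indicators of $Z_{k-1}\ne0$. Split the sum into blocks of length $K=\lfloor\sqrt N\rfloor$. By Theorem~\ref{decor}, each block has conditional mean $O(K\eps_K)$. The centred blocks are orthogonal and of size $O(K)$. Hence the expression is $O(\eps_K+N^{-1/4})$ in $L^1$, which proves (a). Assertion (b) follows from (a) and Lemma~\ref{upper}.
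\end{proof}

Neither the growth restriction nor the strengthening of nonresonance can simply be dropped. By Dirichlet's theorem, there are arbitrarily large $v$ for which $Lv,\ldots,L^Nv$ are as close to $\mZ^n$ as we please. The trajectories of $x$ and $x+v$ then typically have almost equal errors without merging. Also, the direct sum of two nonresonant rounded-off planar rotations is iteratively nonresonant, yet two trajectories which differ only in the first summand have identical errors in the second.

\section{Loss of invertibility for rounded-off rotations}\label{S5}

In this section, $R$ is the roundoff quantizer and $L\in SO(n)$ is Diophantine. The difference chain moves from $v$ to $w$ with probability $\prod_j(1-|w_j-(Lv)_j|)_+$. Rounding all entries of $Lv$ towards zero is thus a possible transition. It strictly reduces $|v|^2$ when $v\ne0$, by (D3). Therefore,
\begin{equation}\label{irred}
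p_{|v|^2}(v)>0.
\end{equation}
We call a quantity \emph{negligible}, and denote it by $\negl$, if it is uniformly $O((\ln N)^{-B})$ for every $B$.

\subsection{Merging of two trajectories}

For $n=2$, introduce
$$
\kappa_N:=\frac{\pi}{3\ln N},\qquad
G_t(y):=\int_0^t\frac3{\pi u}\,\re^{-3|y|^2/u}\rd u,
$$
with $G_t:=0$ for $t\le0$. Then $\int G_t(y)\rd y=t$ for $t>0$, and $G_t(y)=\frac3\pi\ln(t/|y|^2)+O(1)$ for $|y|^2\le t$. The first assertion below is the analogue of a formula of Erd\H{o}s and Taylor \cite{ET}.

\begin{lemma}\label{pair}
\begin{itemize}
\item[\bf(a)] If $n=2$, then $p_N(v)=(1-2\ln|v|/\ln N)_++o(1)$ uniformly in $v\ne0$.
\item[\bf(b)] If $n=2$ and $N_\pm:=N(1\pm1/\ln N)$, then uniformly in $|v|>\exp\sqrt{\ln N}$,
$$
(1-o(1))\kappa_NG_{N_-}(v)-\negl\le p_N(v)\le(1+o(1))\kappa_NG_{N_+}(v)+\negl.
$$
\item[\bf(c)] If $n\ge4$, then $p_N(v)\le C|v|^{2-n}\re^{-c|v|^2/N}$. Also, $p_N(v)\ge cr^{2-n}$ whenever $r\ge1$, $|v|\le r$ and $N\ge Cr^2$.
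\end{itemize}
\end{lemma}

\begin{proof}
(a) In view of Lemma~\ref{upper}, we need only a lower bound for $|v|<r_N/2$. Let $h(v)$ be the probability that $|Y|$ reaches $r_N$, and let $h_0$ be its maximum over $|v|\le r_0$. The supermartingale $\lambda-1/\lambda$ gives $h(v)\le\ln|v|/(\ln r_N-C)+h_0$. Running the chain for $\lceil r_0^2\rceil$ steps and using (\ref{irred}), we get $h_0\le(1-c)(C/\ln r_N+h_0)$, so $h_0=o(1)$. Finally, $1-p_N(v)\le h(v)+o(1)$ by (\ref{near}).

(b) We may assume $|v|\le CN$. Let $r:=\exp\sqrt{\ln N}$, and let $\tau_r$ be the first skeleton time with $|Y|\le r$; then $|Y_{\tau_r}|\ge r/2$. For $S=N_\pm$, the function $F(u,y):=G_{S-u}(y)$ is smooth off $y=0$, solves $\partial_uF+\cL F=0$, and satisfies the bounds required in (\ref{drift}) with $B=C$. Stop at $\tau_r$ or at the first skeleton time after $S$. The drift of $\lambda+1/\lambda$ shows that $\bE\sum K|y|^{-2}\lambda^{-3}\le C\ln N$, where the sum runs over the skeleton. Since $\eps_K\lambda^3$ is negligible for $|y|>r$, we obtain
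$$
G_S(v)=\bE_v\big(G_{S-\tau_r}(Y_{\tau_r});\,\tau_r<S\big)+\negl.
$$
For $S=N_+$, the integrand is at least $(1-o(1))/\kappa_N$ on $\{\tau_r\le N\}$. This gives the upper bound. For $S=N_-$, the integrand is at most $(1+o(1))/\kappa_N$. By (a), merging follows $\tau_r$ within $N/\ln N$ steps with probability $1-o(1)$. This gives the lower bound.

(c) By (\ref{drift}), $|y|^{2-n}(1-1/\lambda)$ is a supermartingale, so $\bP_v(\tau_0<\infty)\le C|v|^{2-n}$. Applying this at the first time when $|Y|\le|v|/2$, together with (\ref{azuma}), proves the upper bound.

For $r_0<|v|\le r$, let $\cE$ be the event that $\tau_0$ occurs before the skeleton reaches $|y|\ge4r$. The submartingale $|y|^{2-n}(1+1/\lambda)$ gives $\bP_v(\cE)\ge c|v|^{2-n}$. The drift of $|y|^{3-n}$ is at most $-cK|y|^{1-n}$. Summing over the skeleton until it leaves the annulus, we get
$$
\bE_v(\tau_0;\cE)\le C\,\bE\sum K|y|^{2-n}\le Cr\,\bE\sum K|y|^{1-n}\le Cr^2|v|^{2-n}.
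$$
Markov's inequality gives $\bP_v(\tau_0\le Cr^2)\ge cr^{2-n}$, and (\ref{irred}) completes the proof.
\end{proof}

\subsection{The order of decay of the reachability sets}

The upper bounds below use the pairing argument of \cite{BG}; compare also \cite{G1}.

\begin{theorem}\label{order}
If $n\ge4$, then $c/N\le\rho_N\le C/N$ for all $N\ge1$. If $n=2$, then $\rho_N\le C\ln N/N$ for all $N\ge2$.
\end{theorem}

\begin{proof}
For $n\ge4$, Lemma~\ref{pair}(c) gives $\bE\eta_N=\sum_vp_N(v)\le CN$. By Lemma~\ref{transport} and Jensen's inequality, $\rho_N=\bE\eta_N^{-1}\ge c/N$.

Suppose $\rho_a\ge2^{-j}$, and put $S:=T^a(\mZ^n)$ and $r:=C2^{j/n}$ with $C$ large. For $y\in S$, let $v(y)$ be the first lexicographically positive vector with $|v|\le r$ and $y+v\in S$, if there is one. A cube of diameter $r$ contains at most one point of $S$ for which $v(y)$ is undefined. So $v(y)$ is defined on a set of frequency at least $\rho_a/2$.

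Delete from $S$ all $y$ with $T^s(y)=T^s(y+v(y))$. This does not change $T^s(S)$, because the lexicographically largest point of each fibre remains. By (F2) and Lemma~\ref{transport},
$$
\rho_{a+s}\le\rho_a\Big(1-\frac12\min_{|v|\le r}p_s(v)\Big).
$$
Take $s=\lceil Cr^2\rceil$. By Lemma~\ref{pair}, the minimum is at least $c/\ln r$ if $n=2$, and at least $cr^{2-n}$ if $n\ge4$. Hence $\rho_a$ falls from $2^{1-j}$ to below $2^{-j}$ within $Cj2^j$ steps in the first case, and within $C2^j$ steps in the second. Summation over $j$ finishes the proof.
\end{proof}

\subsection{Exact asymptotics for the rounded-off planar rotations}

Let $n=2$, and put $\kappa:=\kappa_N$ and $f_N:=\kappa N/2=\pi N/(6\ln N)$. The following lemma is the counterpart of Sawyer's theorem \cite{S}.

\begin{lemma}\label{moments}
For every integer $l\ge1$, we have $\bE(\eta_N/f_N)^{l-1}\to l!$.
\end{lemma}

\begin{proof}
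We consider configurations $\bx=(x_1,\ldots,x_l)$ of planar points modulo common translations, with norm $\|\bx\|:=\max|x_a-x_b|$. Integrals and sums over them are taken with $x_1=0$. Let $\bx^b$ be $\bx$ with $x_b$ deleted. For an integer configuration $\bv$, let $q_l(t,\bv)$ be the probability that all $l$ trajectories have merged by time $t$. Then $\bE\eta_N^{l-1}=\sum_\bv q_l(N,\bv)$.

Let $q_l^+(t,\bx;\delta)$ and $q_l^-(t,\bx;\delta)$ be the maximum and minimum of $q_l(t,\bv)$ over $\|\bv-\bx\|\le\delta$. For $\delta\ge2$, their integrals enclose $\sum_\bv q_l(t,\bv)$. Write $\Lambda:=\ln N$. We prove by induction on $l$ that, for some $B\ge0$ and $\delta=\sqrt N\Lambda^{-B}$,
\begin{equation}\label{claim}
\int q_l^\pm(t,\bx;\delta)\rd\bx=l!\,(\kappa t/2)^{l-1}+o((\kappa N)^{l-1})
\end{equation}
uniformly for $t=O(N)$. This is trivial for $l=1$. Assume it for $l-1$, with $B'$ and $\delta'$, and set
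$$
s:=\lfloor N\Lambda^{-2B'-2l}\rfloor,\qquad \delta:=\sqrt N\Lambda^{-B'-l-2},\qquad r:=\sqrt s\,\ln\Lambda.
$$
Thus $\delta\sim\sqrt s\,\Lambda^{-2}$ and $r=o(\delta')$. By monotonicity, we may take $t$ to be a multiple of $s$.

Let $\bX_k:=(X_k(v_a))_{a\le l}$, let $\tau$ be the first time when two trajectories coincide, and put $I_0:=[0,s]$ and $I_j:=(js,(j+1)s]$ for $j\ge1$. By (\ref{azuma}), outside an event of negligible probability, $\|\bX_k-\bX_{js}\|\le r$ for all $j<t/s$ and $k\in I_j$. Below, $\|\bx\|\le\Lambda\sqrt N$ and $\|\bv-\bx\|\le\delta$.

{\bf Step 1: comparison with Wiener processes.} Let $H_u$ be the transition operator of $l$ independent planar Wiener processes with covariance $uI_2/12$. Let $\wt H_u$ be its composition with convolution by a fixed smooth probability density, rescaled to have support in $\|\by\|\le\delta$. Both operators preserve integrals, and $H_u$ is symmetric. For a measurable $F$ with $|F|\le C$ and an integer $u=O(N)$, we claim that
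\begin{equation}\label{heat}
\wt H_uF(\bx)=\bE\,\wt H_{u-u\wedge\tau}F(\bX_{u\wedge\tau}+\bx-\bv)+\negl.
\end{equation}
Indeed, $|\partial_u^a\nabla^b\wt H_uF|\le C\delta^{-2a-b}$. Follow $\wt H_{u-k}F(\bX_k+\bx-\bv)$ over blocks of length $K=\lfloor N^{1/8}\rfloor$. By Taylor's formula, (\ref{Phi}) and Theorem~\ref{decor}, its conditional mean increment over a block starting at $k<\tau$ is
$$
O\big(K\delta^{-2}(\eps_K+\bP(\tau\le k+K\mid\cF_k))+K^3\delta^{-3}\big).
$$
Stopping inside a block costs $O(K/\delta)$. The total error is $O(N\eps_K\delta^{-2}+NK^2\delta^{-3}+K/\delta)$, which is negligible.

{\bf Step 2: the first merger.} Define radial functions $p^\pm$ as follows. For $|y|\le\sqrt s/\Lambda$, put $p^+=1$ and $p^-=0$. For $|y|>r$, put $p^\pm=0$. In between, put $p^\pm=(1\pm o(1))\kappa G_{s_\pm}$. We have $|\nabla\ln G_s(y)|\le C(1/|y|+|y|/s)$. Hence, by Lemma~\ref{pair}(b) and (\ref{azuma}), the term $o(1)$ can be chosen so that
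$$
p^-(y)-\negl\le p_s(w)\le p^+(y)+\negl\qquad\text{if }\big||w|-|y|\big|\le2\delta.
$$
Moreover, $\int p^\pm\sim\kappa s$ and $p^-\le C\kappa\ln\Lambda$. For $j<t/s$, put
$$
Q_{j,b}^\pm(\by):=q_{l-1}^\pm\big(t-(j+1)s,\,L^{(j+1)s}\by^b;\,\delta'\big),\qquad
F_j^+(\by):=\sum_{a<b}p^+(y_a-y_b)Q_{j,b}^+(\by).
$$
Define $F_j^-$ in the same way, but keep the term $(a,b)$ only if all other pairs are more than $r$ apart. Then $F_j^-$ has at most one nonzero term.

Let $\cE_j$ be the event that $\tau\in I_j$ and all trajectories merge by time $t$. It requires some pair $a<b$ to coincide at time $(j+1)s$, after which trajectory $b$ can be deleted. Apply the Markov property at times $js$ and $(j+1)s$. On $\{\tau>js\}$, and everywhere if $j=0$, this gives
$$
F_j^-(\by)-\negl\le\bP(\cE_j\mid\cF_{js})\le F_j^+(\by)+\negl\qquad\text{if }\|\by-\bX_{js}\|\le2\delta.
$$
Together with (\ref{heat}), we obtain
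\begin{equation}\label{sandwich}
\wt H_{js}F_j^-(\bx)-D_j-\negl\le\bP(\cE_j)\le\wt H_{js}F_j^+(\bx)+\negl,
\end{equation}
where
$$
D_j:=\sum_{i<j}\bE\big(\wt H_{js-\tau}F_j^-(\bX_\tau+\bx-\bv);\ \tau\in I_i\big).
$$

{\bf Step 3: earlier mergers.} The value at $\by$ of
$$
F_j^*(\by):=C\kappa\ln\Lambda\sum_{a<b}\cI_{\{|y_a-y_b|\le4r\}}\,Q_{j,b}^+(\by)
$$
bounds $F_j^-$ throughout the $3r$-neighbourhood of $\by$. During a time $s$, both $\bX$ and the Wiener configuration move by at most $r$, except with negligible probability. Hence, up to negligible errors, the $i$th integrand in $D_j$ is at most $H_{(j-i)s}F_j^*(\by)$ whenever $\|\by-\bX_{is}\|\le2\delta$. For such $\by$, we also have $\bP(\tau\in I_i\mid\cF_{is})\le\Pi(\by)+\negl$, where $\Pi(\by):=\sum_{a<b}p^+(y_a-y_b)$. Applying (\ref{heat}) again,
$$
D_j\le\sum_{i<j}\wt H_{is}\big(\Pi\,H_{(j-i)s}F_j^*\big)(\bx)+\negl.
$$
The bound on a planar Gaussian density gives $H_{ks}\Pi\le C\kappa/k$. By symmetry of $H_u$ and the induction hypothesis, the integral of the last sum over $\bx$ is at most
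$$
C\kappa\ln\Lambda\int F_j^*\le C\kappa(\ln\Lambda)^4\,\kappa s\,(\kappa N)^{l-2}.
$$
The sum of these bounds over $j$ is $o((\kappa N)^{l-1})$.

{\bf Step 4: integration.} By (\ref{azuma}), the functions $q_l^\pm$, $F_j^\pm$ and $\wt H_{js}F_j^\pm$ are at most $C\exp(-c\|\bx\|^2/N)$ for all $\bx$. The region $\|\bx\|>\Lambda\sqrt N$ and all negligible terms therefore contribute $o((\kappa N)^{l-1})$. For $l\ge3$, the restriction on other pairs changes $\int F_j^-$ by $O(r^4N^{l-3})$. Summed over $j$, this is also $o((\kappa N)^{l-1})$.

Now sum (\ref{sandwich}) over $j$, take the maximum or minimum over $\bv$, and integrate over $\bx$. By the induction hypothesis, both integrals in (\ref{claim}) equal
$$
\binom l2\kappa\int_0^t(l-1)!\,(\kappa u/2)^{l-2}\rd u+o((\kappa N)^{l-1}),
$$
which is the right-hand side of (\ref{claim}).
\end{proof}

\begin{theorem}\label{plane}
Let $T$ be the rounded-off planar rotation whose matrix is Diophantine, as is the case for all angles outside a set of Hausdorff dimension zero. Then, for every $u\ge0$,
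$$
\bF\Big\{y\in\mZ^2:\ \#T^{-N}(y)>u\,\frac{\pi N}{6\ln N}\Big\}\sim\frac6\pi\,\frac{\ln N}N\,\re^{-u}
\qquad\text{as }N\to\infty.
$$
In particular, $\bF(T^N(\mZ^2))\sim6\ln N/(\pi N)$, and (\ref{headline}) holds.
\end{theorem}

\begin{proof}
By Lemma~\ref{moments} and the method of moments, $\eta_N/f_N$ converges in distribution to the law with density $x\re^{-x}$, $x>0$. For $u>0$, Lemma~\ref{transport} gives
$$
f_N\bF\{\nu_N>uf_N\}=\bE(f_N/\eta_N;\ \eta_N>uf_N)\to\re^{-u}.
$$
In particular, $\liminf f_N\rho_N\ge1$.

As in \cite{BG}, the rough bound of Theorem~\ref{order} controls the small fibres. Fix $0<\alpha<1$, and put $a:=\lfloor\alpha N\rfloor$ and $s:=N-a$. A point of $T^N(\mZ^2)$ either satisfies $\nu_s>uf_s$, or is the image under $T^s$ of a point of $T^a(\mZ^2)$ at which $\eta_s\le uf_s$. By (F2) and Lemma~\ref{transport},
$$
\rho_N\le\bF\{\nu_s>uf_s\}+\rho_a\,\bP(\eta_s\le uf_s).
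$$
Hence,
$$
\limsup_{N\to\infty}f_N\rho_N\le\frac{\re^{-u}}{1-\alpha}+\frac{Cu^2}\alpha.
$$
Letting $u\to0$ and then $\alpha\to0$ proves the case $u=0$.
\end{proof}

\end{document}
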